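\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A direct proof that the Yamabe invariant\\
can change sign in a double cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a non-spin complete intersection surface of general type. LeBrun proved
that $X\cs (S^2\times S^2)/\mathbb Z_2$ has negative Yamabe invariant, while its
universal cover has positive Yamabe invariant. His proof quotes Witten's computation
for K\"ahler surfaces, a Seiberg--Witten gluing theorem, and a dissolution theorem.
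We give a proof that quotes none of these. One energy inequality on the connected sum
replaces the first two, and one degeneration with an induction on the degree replaces
the third.
\end{abstract}

\section{Introduction}

The Yamabe invariant of a closed $4$-manifold is $\Y(M)=\sup_\gamma Y(\gamma)$, where
$\gamma$ runs over conformal classes and
$Y(\gamma)=\inf_{g\in\gamma}\operatorname{vol}(g)^{-1/2}\int s_g\,d\mu_g$.
Let $N$ be the quotient of $S^2\times S^2$ by $(x,y)\mapsto(-x,-y)$. It is oriented,
has positive scalar curvature, and has $b_1=b_2=0$. We prove the main theorem of
\cite{L03} (Theorem~1 there), including the quantitative conclusions of its proof.

\begin{theorem}[LeBrun]\label{main}
Let $X$ be a smooth non-spin complete intersection surface of general type in a complex
projective space, and let $M=X\cs N$. Then:
\begin{enumerate}
\item[(a)] the universal cover $\widetilde M$ is diffeomorphic to
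$(2b_+(X)+1)\CP^2\cs(2b_-(X)+1)\CPb$, and $\Y(\widetilde M)>0$;
\item[(b)] $\Y(M)\le-4\pi\sqrt{2c_1^2(X)}<0$.
\end{enumerate}
\end{theorem}

\paragraph{The known proof.}
The argument in \cite{L03} is brief because its substantial steps are quoted.
Part (a) comes from Gompf's theorem \cite{G}, which builds on the work of Mandelbaum
and Moishezon \cite{Ma,MM} showing that $X\cs\CP^2$ is a connected sum of projective
planes. Part (b) comes from Witten's computation of the invariant of $X$ \cite{Wi},
the gluing theorem of Kotschick, Morgan and Taubes \cite{KMT}, and the curvature
estimate of \cite{L96}. Further examples are in \cite{HKW,Suv}, and Sung \cite{Sung}
generalizes (b), again by gluing. The gluing theorem can also be deduced from Bauer's
stable cohomotopy connected sum theorem \cite{Bau}. I know of no earlier proof of (b)
that avoids such a theorem.

\paragraph{What is new.}
The main simplification is in (b). We do not compute an invariant of $X$, compare
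moduli spaces, or take limits of solutions along a neck. Instead we prove one
inequality,
\[
\|u\|_{L^4}\le C\|\Phi(u)\|_{L^2}+o(1),
\]
for a perturbed monopole map $\Phi$ on $M$ itself (Proposition~\ref{key}). It puts
every solution in a small ball. Since $\Phi$ is quadratic, \emph{the same inequality
also inverts its linear part}, and so the ball contains exactly one solution, which is
regular. The integration by parts and the perturbation are of the kind introduced by
Witten \cite{Wi} and Taubes \cite{T}. The logarithmic cutoff is a standard device
\cite[Ch.~7]{DK}.

In (a) the ideas are classical. The degeneration and the cobordism are those of
Mandelbaum and Moishezon, and the use of non-spin manifolds to control framings
follows Gompf; see \cite{AKMR,Bay} for accounts of the cobordism. The saving is that
we induct directly on $X\cs\CP^2\cs\CPb$. The finer step of the classical theory,
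tracing an exceptional sphere through the cobordism in order to cancel $\CPb$, is then
not needed. We prove everything that remains.

\paragraph{What is assumed.}
We use textbook tools: the theorems of Bertini, Lefschetz and Ehresmann, adjunction,
Hodge theory, the index theorem, and linear elliptic estimates. We also use the
following three facts, and the fact that the mod~$2$ Seiberg--Witten count is well
defined, stated as (F4) in Section~\ref{neg}.

\begin{enumerate}
\item[(F1)] \cite{GL} If a closed $4$-manifold has positive scalar curvature, then the
complement of a point has a metric of positive scalar curvature whose end is a round
cylinder $S^3\times[0,\infty)$. Connected sums of such manifolds have positive scalar
curvature.
\item[(F2)] \cite{Tr}, \cite{LP} A conformal class $\gamma$ has $Y(\gamma)>0$ if and
only if it contains a metric with $s>0$. If $Y(\gamma)\le0$, it contains a unit-volume
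metric with $s\equiv Y(\gamma)$. This is the easy case of the Yamabe problem.
\item[(F3)] \cite{Wa}, \cite[\S5.2]{GS} Put $S=S^2\times S^2$ and $T=\CP^2\cs\CPb$.
Surgery on a circle in a closed simply connected $4$-manifold $Z$ gives $Z\cs S$ or
$Z\cs T$. If $Z$ is non-spin, then $Z\cs S\cong Z\cs T$.
\end{enumerate}
To recall why (F3) holds: the circle is isotopic to a standard circle in a ball, whose
two framings give the two sums, and sweeping it across a sphere on which $w_2\neq0$
interchanges the framings.

The next two sections are independent, and their notation is local.

\section{The universal cover}

Complete intersection surfaces are simply connected, by Lefschetz. Their oriented
diffeomorphism type depends only on the multidegree, by Ehresmann, since the transverse
systems of equations form a connected set.

Let $X\subset\CP^{r+2}$ be any complete intersection surface of multidegree
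$(d_1,\dots,d_{r-1},d)$ with $d\ge2$. Let $V$ be a smooth threefold of multidegree
$(d_1,\dots,d_{r-1})$. Choose general forms $a,b,f$ of degrees $d-1,1,d$, so that their
zero sets in $V$ are smooth and mutually transverse. In $V$ put
\[
A=\{a=0\},\qquad B=\{b=0\},\qquad \Sigma=A\cap B .
\]
The curve $\Sigma$ is connected, of genus $g$ say, and $f$ has $n=d\deg\Sigma\ge1$
zeros on it.

\begin{lemma}\label{rec}
$X\cs T\cong A\cs B\cs n\CPb\cs 2g\,T$.
\end{lemma}

\begin{proof}
\emph{The degeneration.} Let $H=\mathcal O(1)$. Let $P\to V$ be the $\CP^1$-bundle
compactifying $H^{-1}$, with fibre coordinate $z$, and put $v=1/z$. Define
$\mathcal X\subset P\times\mathbb C$ by
\[
a=fz,\quad bz=t\qquad\qquad(\text{where } z\neq0:\quad av=f,\quad b=tv).
\]
The projection $t:\mathcal X\to\mathbb C$ is proper. For $t\ne0$ its fibre $X_t$ is
isomorphic to $\{ab=tf\}\subset V$. The fibre $X_0$ is the union of $A=\{z=a=0\}$ and
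$B'=\{b=0,\ a=fz\}$, which meet along $\Sigma$. The surface $B'$ is the blow-up of $B$
at the $n$ points $a=f=0$, so $B'\cong B\cs n\CPb$.

At points of $X_0$ with $z\ne0$, the differentials of $b$ and $av-f$ on $P$ are
independent. This is clear if $a\ne0$, and if $a=0$ it follows from the independence of
$da,db,df$. At points of $X_0$ with $z=0$, we can identify $\mathcal X$ with the smooth
hypersurface $\{a=fz\}\subset P$. On it $dz\ne0$ along $A$, and $db,dz$ are independent
along $\Sigma$. Hence $\mathcal X$ is smooth near $X_0$, and $t$ is a submersion along
$X_0\setminus\Sigma$.

Choose a smooth retraction $\pi$ of a neighbourhood of $\Sigma$ in $\mathcal X$ onto
$\Sigma$, and identify $H$ there with $\pi^*(H|_\Sigma)$. Then $(\pi,b,z)$ identifies a
neighbourhood of $\Sigma$ with a neighbourhood of the zero section in
$(H\oplus H^{-1})|_\Sigma$, and $t$ becomes the pairing $bz$. Thus $X_t$ is a
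transverse complete intersection for small $t>0$, and $X_t\cong X$.

Fix a Hermitian metric on $H$ and a small bidisc bundle
$\Omega=\{|b|,|z|\le\varrho\}$. Let $D\to\Sigma$ be the disc bundle of $H$. The metric
identifies both $A\cap\Omega$ and $B'\cap\Omega$ with $D$. Apply Ehresmann's theorem
outside the interior of $\Omega$, keeping $(\pi,b)$ fixed on the face $|b|=\varrho$ and
$(\pi,z)$ fixed on the face $|z|=\varrho$. This identifies $X_t$ with $X_0$ there.
Inside $\Omega$, the fibre $X_t$ is the annulus bundle
$\{bz=t\}\cong\partial D\times[-1,1]$. So $X$ is the upper boundary of the oriented
cobordism
\[
W=\bigl((A\sqcup B')\times[0,1]\bigr)\cup\bigl(D\times[-1,1]\bigr),
\]
where $D\times\{\pm1\}$ is attached to the two copies of $D$ in
$(A\sqcup B')\times\{1\}$.

\emph{The middle level.} The part of $D\times[-1,1]$ over a $k$-handle of $\Sigma$ is a
$(k+1)$-handle of $W$. So $W$ has one $1$-handle, which joins $A$ to $B'$, then $2g$
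$2$-handles, and then one $3$-handle. Let $Z$ be the level just below the $3$-handle.
It arises from $A\cs B'$ by $2g$ surgeries on circles. Since $B'$ is non-spin, (F3)
gives $Z\cong A\cs B'\cs 2g\,T$. In particular $Z$ is non-spin.

Seen from above, $Z$ arises from $X$ by one surgery on a circle, so it is $X\cs T$ or
$X\cs S$. In the second case $X$ must be non-spin, and again $Z\cong X\cs T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Call a manifold \emph{standard} if it is $p\CP^2\cs q\CPb$ with $p,q\ge1$. We show by
induction on the degree that $X\cs T$ is standard for every complete intersection
surface $X$, spin or not. In degree one, $X=\CP^2$. Otherwise apply Lemma~\ref{rec},
noting that $\deg B\le\deg A=\deg\Sigma<\deg X$.

If $g\ge1$, then $X\cs T\cong(A\cs T)\cs(B\cs T)\cs n\CPb\cs(2g-2)T$, which is standard
by induction. If $g=0$, let $(e_i)$ be the multidegree of $\Sigma$. The adjunction
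formula $2g-2=(\sum(e_i-1)-2)\deg\Sigma$ forces $\deg\Sigma\le2$. So each of $A$ and
$B$ is a plane $\CP^2$ or a quadric $S$. As $n\ge1$, (F3) lets us replace each $S$ by
$T$, and the sum is standard.

Now let $X$ be non-spin. We have shown that $X\cs T\cong X'\cs T$, where
$X'=b_+(X)\CP^2\cs b_-(X)\CPb$. Using (F3), and then this diffeomorphism twice, we get
\[
\widetilde M=X\cs X\cs S\cong X\cs X\cs T\cong X'\cs X'\cs T .
\]
By (F1) and (F2), $\Y(\widetilde M)>0$.
\end{proof}

\section{The negative Yamabe invariant}\label{neg}

Since $X$ is of general type, its canonical bundle is $K=\mathcal O(k)$ with $k\ge1$.
Hence $c_1^2(X)>0$ and $b_+(X)=1+2h^0(K)>1$.

We use the conventions of \cite{KM}, with $\rho$ denoting Clifford multiplication.
For a spin$^c$ connection $A$, let $F_A$ be the curvature of its determinant
connection. Put
\[
\mathcal F(A)=\tfrac12\rho(F_A^+),\qquad
q(\phi)=\phi\phi^*-\tfrac12|\phi|^2,\qquad \delta a=\rho(i\,d^+a),
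\]
where $\phi$ is a positive spinor and $a$ is a real $1$-form. These are trace-free
Hermitian endomorphisms of $S^+$, and $\mathcal F(A+ia)=\mathcal F(A)+\delta a$.
We use the Hilbert--Schmidt inner product, so
$\ip{\Theta\phi}{\phi}=\ip{\Theta}{q(\phi)}$ for any such endomorphism $\Theta$.
Write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|=\|\cdot\|_2$. On a closed
manifold,
\[
|q(\phi)|^2=\tfrac12|\phi|^4,\qquad |\mathcal F(A)|=|F_A^+|,\qquad
\|\delta a\|^2=4\|d^+a\|^2=2\|da\|^2,
\]
and the Weitzenb\"ock formula is
\begin{equation}\label{W}
D_A^*D_A=\nabla_A^*\nabla_A+\tfrac s4+\mathcal F(A).
\end{equation}
The monopole equations with perturbation $\eta$ are
\begin{equation}\label{SW}
D_A\phi=0,\qquad \mathcal F(A)=q(\phi)+\eta .
\end{equation}
Call a solution \emph{regular} if $\phi\not\equiv0$ and the linearization of the
equations there is surjective.
\begin{enumerate}
\item[(F4)] \cite[Ch.~6]{Mo} Fix a spin$^c$ structure with $c_1^2=2e+3\sigma$ on a
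closed connected oriented $4$-manifold with $b_+>1$. Here $e$ is the Euler
characteristic and $\sigma$ the signature. For a metric and perturbation such that all
solutions of \eqref{SW} are regular, the number of gauge classes of solutions is
finite. Its parity is the same for all such choices.
\end{enumerate}
We shall find a metric and perturbation on $M$ for which this number is one.

\subsection{The metric}

Let $E=N\setminus\{\text{point}\}$, and write $s_-=\max(-s,0)$.

\begin{lemma}\label{E}
There is a metric on $E$ that is isometric to $\{|y|>1\}\subset\mathbb R^4$ outside a
compact core, such that compactly supported functions $f$ and $1$-forms $a$ satisfy
\[
\int s_-f^2\le2\|df\|^2,\qquad \|f\|_4\le C\|df\|,\qquad
\|a\|_4\le C\|(d+d^*)a\| .
\]
\end{lemma}

\begin{proof}
All three inequalities are invariant under constant rescaling, so any Euclidean end
will do. By (F1), start with $s>0$ and the end $dr^2+g_{S^3}$, $r\ge1$. Choose a smooth
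$\theta$ with $0\le\theta'\le\frac12$, equal to $0$ on $(-\infty,0]$ and to $1$ near
$+\infty$. Replace the end by $dr^2+R(r)^2g_{S^3}$, where $R(1)=1$ and
$R'(r)=\theta(\log r)$. This is Euclidean for large $r$.

Since $R\le r$, the function $\tau=R'^2+RR''$ lies in $[0,\frac32]$. On the end,
therefore, $s=6(1-\tau)/R^2\ge-2\tau/R^2$. Extend $R$ by $1$ and $\tau$ by $0$ to all
of $E$. Integration by parts gives
\[
0\le\|df+f\,d\log R\|^2=\|df\|^2-\int\tau R^{-2}f^2,
\]
which proves the first inequality. The second is the usual Sobolev inequality: combine
the one on the exterior of a Euclidean ball with the Poincar\'e inequality on a compact
region.

If the third fails, take $a_j$ with $\|a_j\|_4=1$ and $\|(d+d^*)a_j\|\to0$. The second
inequality and Bochner's formula give
\[
1\le C\|\nabla a_j\|^2\le o(1)+C'\int_{\rm core}|a_j|^2 .
\]
The right side is bounded. By Rellich's theorem a subsequence converges in
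$L^2_{\rm loc}$ to some $a\neq0$ in $L^4$ with $da=d^*a=0$. As $b_1(E)=0$, we have
$a=dh$ with $h$ harmonic. On the end, the components of $a$ are harmonic and in $L^4$.
So they tend to zero, and are $O(|y|^{-2})$ by the maximum principle. Thus $h$ has a
limit at infinity, and hence is constant. This contradicts $a\ne0$.
\end{proof}

Give $X$ a K\"ahler metric that is flat near a point. (Cut off the error term of a
local potential $|x|^2+O(|x|^3)$ at a small scale.) The canonical spin$^c$ structure
has $S^+=\mathbb C\oplus K^{-1}$, a canonical connection $A_0$, and a parallel unit
spinor $\psi_X=(1,0)$. Every parallel positive spinor is a multiple of $\psi_X$,
because $K$ is nontrivial. Put
\[
\mathcal R=\tfrac s4+\mathcal F(A_0).
\]
By \eqref{W}, $\mathcal R\psi_X=0$. Scale the metric up so that $\mathcal R$ has
operator norm at most $\frac12$ everywhere and the flat region contains a ball
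$\{|x|\le1\}$.

For small $\varepsilon$, form $M$ by replacing $\{|x|\le\varepsilon\}$ with the core of
$E$, with lengths multiplied by $\varepsilon$. Choose a spin$^c$ structure on $E$.
Since $b_2(E)=0$, it has a connection with flat determinant. On the flat, simply
connected annulus $\varepsilon\le|x|\le1$ this structure and connection are isomorphic
to those of $X$. Gluing them extends $A_0$, and with it $\mathcal R$, to $M$. The
resulting structure has $c_1^2=c_1^2(X)=(2e+3\sigma)(M)$. We have $\mathcal R=0$ on the
annulus and $\mathcal R=s/4$ on the core.

From now on, constants $C$ are independent of $\varepsilon$, and $o(1)$ denotes a
quantity that depends only on $\varepsilon$ and tends to zero with it. We always take
$\varepsilon$ sufficiently small.

Fix a smooth $\kappa:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$
on $[\frac34,\infty)$. Let $\chi=\kappa(\log|x|/\log\varepsilon)$ on the annulus,
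extended by $0$ inside and by $1$ outside. Then
$\|d\chi\|_4^4=O(|\log\varepsilon|^{-3})=o(1)$. Put
\[
\psi=\chi\psi_X,\qquad
\lambda(\phi)=\frac1{\operatorname{vol}X}\int_M\ip{\phi}{\psi}.
\]
For coclosed $1$-forms $a$ and positive spinors $\phi$ on $M$, we claim that
\begin{equation}\label{lin}
\|a\|_4\le C\|\delta a\|,\qquad
\|\phi-\lambda(\phi)\psi\|_4\le C\|\nabla_{A_0}\phi\|+o(1)\|\phi\|_4 .
\end{equation}
To see this, view $\chi a$ and $\chi\phi$ on $X$, and view $(1-\chi)a$ and
$(1-\chi)\phi$ on the rescaled $E$. On the fixed manifold $X$, where $b_1=0$, the
elliptic and Sobolev estimates give
\[
\|\chi a\|_4\le C\|(d+d^*)(\chi a)\|,\qquad
\|\chi\phi-\lambda(\phi)\psi_X\|_4\le C\|\nabla_{A_0}(\chi\phi)\|.
\]
On $E$, apply Lemma~\ref{E} to $(1-\chi)a$ and $(1-\chi)|\phi|$, using Kato's
inequality for the latter. By H\"older's inequality, the terms containing $d\chi$
contribute $o(1)\|a\|_4$, which is absorbed on the left, and $o(1)\|\phi\|_4$. Finally,
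$\|\psi-\psi_X\|_{L^4(X)}=o(1)$ and $|\lambda(\phi)|\le C\|\phi\|_4$. This proves
\eqref{lin}.

\subsection{The inequality}

Let $U$ be the real vector space of $W^{1,2}$ pairs $u=(a,\xi)$, consisting of a
$1$-form with $d^*a=0$ and a positive spinor with $\lambda(\xi)\in\mathbb R$. Write
\[
A=A_0+ia,\qquad \phi=\psi+\xi,\qquad w=q(\phi)-q(\psi),\qquad
\Phi(u)=\bigl(\sqrt2\,D_A\phi,\ \delta a-w\bigr).
\]
The equation $\Phi(u)=0$ is \eqref{SW} with $\eta=\mathcal F(A_0)-q(\psi)$.

\begin{proposition}\label{key}
If $u\in U$, $\lambda(\phi)\ge0$ and $\|\Phi(u)\|\le1$, then
$\|u\|_4\le C\|\Phi(u)\|+o(1)$.
\end{proposition}

\begin{proof}
Put $m=\|\Phi(u)\|$ and expand using \eqref{W}. The two terms
$\pm2\int\ip{\delta a}{q(\phi)}$ cancel, leaving
\begin{equation}\label{energy}
m^2=2\|\nabla_A\phi\|^2+\|\delta a\|^2+\|w\|^2
+2\int\ip{\delta a}{q(\psi)}+2\int\ip{\mathcal R\phi}{\phi}.
\end{equation}
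We bound the two integrals. First, $q(\psi)=\chi^2\rho(i\omega)$ for a parallel
self-dual form $\omega$ on $X$. By Stokes' theorem and \eqref{lin},
\[
\Bigl|\int\ip{\delta a}{q(\psi)}\Bigr|
=4\Bigl|\int\chi^2\,da\wedge\omega\Bigr|
\le C\|d\chi\|_4\|a\|_4\le o(1)\|\delta a\|.
\]
Next, outside the annulus and the core we have $\psi=\psi_X$. There, with $\phi^\perp$
the component of $\phi$ orthogonal to $\psi$,
\[
|w|^2=\tfrac12(|\phi|^2-1)^2+2|\phi^\perp|^2,\qquad\text{so}\qquad
2\ip{\mathcal R\phi}{\phi}\ge-|\phi^\perp|^2\ge-\tfrac12|w|^2 .
\]
On the annulus $\mathcal R=0$. On the core, the first inequality of Lemma~\ref{E} and
Kato's inequality give
\[
2\int_{\rm core}\ip{\mathcal R\phi}{\phi}
\ge-\bigl\|d\bigl((1-\chi)|\phi|\bigr)\bigr\|^2
\ge-\tfrac32\|\nabla_A\phi\|^2-3\|d\chi\|_4^2\|\phi\|_4^2 .
\]
Since $\|\phi\|_4^2=\sqrt2\|q(\phi)\|\le C(1+\|w\|)$, the identity \eqref{energy}
yields
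\[
m^2\ge\tfrac12\|\nabla_A\phi\|^2+\|\delta a\|^2+\tfrac12\|w\|^2
-o(1)\bigl(1+\|\delta a\|+\|w\|\bigr).
\]
With \eqref{lin}, this gives
\begin{equation}\label{small}
\|\nabla_A\phi\|+\|a\|_4+\|w\|\le Cm+o(1).
\end{equation}

It remains to bound $\xi$. As $m\le1$, both $\|\phi\|_4$ and $\lambda=\lambda(\phi)$
are at most $C$. Also
$\|\nabla_{A_0}\phi\|\le\|\nabla_A\phi\|+\|a\|_4\|\phi\|_4$. So \eqref{lin} and
\eqref{small} give $\|\phi-\lambda\psi\|_4\le Cm+o(1)$. Therefore
\[
|\lambda^2-1|\,\|q(\psi)\|\le\|w\|+\|q(\phi)-q(\lambda\psi)\|\le Cm+o(1).
\]
Here $\|q(\psi)\|$ is bounded away from zero, and $|\lambda-1|\le|\lambda^2-1|$ because
$\lambda\ge0$. Hence $\|\xi\|_4=\|\phi-\psi\|_4\le Cm+o(1)$.
\end{proof}

\subsection{Counting solutions}

\begin{proposition}\label{one}
For small $\varepsilon$ and $\eta=\mathcal F(A_0)-q(\psi)$, the equations \eqref{SW} on
$M$ have exactly one solution up to gauge, and it is regular.
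\end{proposition}

\begin{proof}
Write $\Phi(u)=\Phi(0)+Lu+Q(u,u)$, where $L$ is linear and $Q$ is a pointwise symmetric
bilinear map. Then $\|\Phi(0)\|\le C\|d\chi\|=o(1)$. Choose $C_0\ge1$ that serves as
the constant in Proposition~\ref{key} and satisfies
$\|Q(u,v)\|\le C_0\|u\|_4\|v\|_4$. Since $\lambda(\psi)=1-o(1)$, we can fix
$0<r\le1/(8C_0^2)$, independent of $\varepsilon$, so that $\|u\|_4\le r$ implies
$\lambda(\phi)>0$ for $u\in U$.

\emph{The linear part is invertible.} Suppose $u\in U$ has $\|u\|_4=r$ and
$\|Lu\|\le r/(2C_0)$. Then $\|\Phi(u)\|\le5r/(8C_0)+o(1)\le1$.
Proposition~\ref{key} gives $r\le\frac58r+o(1)$, which is false. By linearity,
\begin{equation}\label{inv}
\|u\|_4\le2C_0\|Lu\|\qquad\text{for all }u\in U .
\end{equation}
Up to zeroth-order terms, $L(a,\xi)=(\sqrt2D_{A_0}\xi,\delta a)$. The Dirac operator
has real index $(c_1^2-\sigma)/4=1+b_+$. On coclosed forms $\delta$ has index $-b_+$.
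The condition $\lambda(\xi)\in\mathbb R$ has codimension one. So $L:U\to L^2$ has index
zero, and by \eqref{inv} it is an isomorphism.

\emph{Existence and regularity.} Consider $G(u)=-L^{-1}(\Phi(0)+Q(u,u))$ on the closed
ball of radius $r$ in $L^4$. By \eqref{inv}, $\|G(u)\|_4\le r/4+o(1)$, and $G$ has
Lipschitz constant at most $4C_0^2r\le\frac12$. So $G$ has a unique fixed point $u_*$,
which is the only zero of $\Phi$ in $U$ with $\|u\|_4\le r$. Its spinor $\phi$ is
nonzero, since $\lambda(\phi)>0$. The derivative $L+2Q(u_*,\cdot)$ is an isomorphism,
since $\|2Q(u_*,v)\|\le\frac12\|Lv\|$.

The solution is smooth by the usual argument. With $\varepsilon$ fixed, write
$u_*=u'+u''$ with $u'$ smooth and $\|u''\|_4$ as small as we like. The operator
$Jv=L^{-1}Q(u'',v)$ then has norm less than one on both $L^4$ and $L^8$, as
$W^{1,8/3}\subset L^8$. Moreover
$(1+J)u_*=-L^{-1}(\Phi(0)+Q(u',u_*))\in W^{1,4}\subset L^8$. So $u_*\in L^8$, and
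elliptic bootstrapping applies.

\emph{Uniqueness.} Any solution can be put in a gauge with $d^*a=0$, and a constant
gauge transformation then makes $\lambda(\phi)$ real and nonnegative. By
Proposition~\ref{key} it has $\|u\|_4\le o(1)<r$. So it equals $u_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
We finish with the standard estimate of \cite{Wi,L96}. By Proposition~\ref{one} and
(F4), the equations \eqref{SW} with $\eta=0$ have a solution for every metric on $M$,
since otherwise the count would be zero. For such a solution, \eqref{W} gives
\[
\|q(\phi)\|^2\le\tfrac14\int s_-|\phi|^2\le\tfrac{\sqrt2}4\|s_-\|\,\|q(\phi)\| .
\]
Since $\|q(\phi)\|=\|F_A^+\|$ and $\|F_A^+\|^2-\|F_A^-\|^2=4\pi^2c_1^2$, every metric
on $M$ satisfies
\[
\|s_-\|^2\ge8\|F_A^+\|^2\ge32\pi^2c_1^2(X)>0 .
\]
In particular no metric has $s>0$. By (F2), each conformal class $\gamma$ contains a
unit-volume metric with $s\equiv Y(\gamma)\le0$. For that metric the last inequality
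says $Y(\gamma)\le-4\pi\sqrt{2c_1^2(X)}$. Taking the supremum over $\gamma$ completes
the proof.
\end{proof}

\end{document}
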